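\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bdd}{\partial}
\newcommand{\Z}{\mathbb{Z}}

\title[A short route to the missed case]{Multiple genus $2$ Heegaard splittings:
a short route to the missed case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berge and Scharlemann repaired the list of multiple genus $2$ Heegaard splittings
by adding the Dehn-derived pairs. They sorted these into three classes and noted
that some have Hempel distance $3$. We give short direct proofs of these results.
They need neither the case-by-case count of annuli, nor Berge's classification of
pairs of primitive curves, nor a rectangle condition.
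\end{abstract}

\maketitle

\section{Introduction}

Rubinstein and Scharlemann \cite{RS} set out to list every way in which a closed
orientable $3$-manifold can carry two genus $2$ Heegaard splittings. A decade later
Berge found pairs that are not on their list, and in \cite{BS} (see also \cite{Sc2})
he and Scharlemann supplied the missing case. Their result has three parts:
\begin{itemize}
\item In the case of \cite[Theorem 9.4]{RS} where the omission occurred, the two
splittings either come from the construction of \cite[Example 4.4]{RS} or are
\emph{Dehn-derived}.
\item Every Dehn-derived pair belongs to one of three classes, $M_H$, $M_{\times I}$
and $M_{hybrid}$.
\item Dehn-derived splittings have Hempel distance at most $3$, and $3$ is attained.
\end{itemize}
The last part shows that the examples are new, since an inspection of the old list
\cite[Section 7]{BS} finds only distances $\leq 2$.

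In \cite{BS} the first part is proved by counting annuli, with the help of Lemmas 5.6
and 9.5 of \cite{RS}. The second is deduced from Berge's classification \cite{Be},
which uses Whitehead graphs and R-R diagrams. The examples for the third are quoted
from \cite{Be2} and \cite{Sc}, where they are checked against a rectangle condition.
Here we prove all three parts without using any of those results. We do not revisit
the other cases of \cite{RS}, nor the further theorem of \cite{Be2, Sc} that certain
Dehn-derived pairs are inequivalent.

Section \ref{sect:dehn} recalls the constructions. In Section \ref{sect:gap} we show
that the two splitting surfaces differ only inside one or two fibered solid tori, so
that comparing them amounts to comparing arcs in a disk with a marked point. (Remark
\ref{rem:reading} explains how the reference to \cite[Example 4.4]{RS} has to be
understood.) In Section \ref{sect:tax} we attach a $2$-handle along one primitive
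curve. The other becomes a torus knot, and the classification reduces to asking when
an interval in $\Z/p$ is an arithmetic progression. Section \ref{sect:dist} obtains
distance $3$ from a single word and a pseudo-Anosov gluing.

Several ideas are borrowed. Seifert submanifolds are used in \cite{RS, BS} to exclude
individual configurations; we apply that idea once, to all the annuli together. The
picture in Section \ref{sect:tax} is Berge's picture of a simple knot in a lens space
\cite{Be3, Ra}, and the arithmetic there is a form of the familiar description of
which simple knots are cores; compare \cite{GLL}. Like \cite{Be}, we rely on the
classical description of primitive words. Cutting along a common dual disk, as in
Lemma \ref{lem:common}, appears in \cite[Section 3]{CL}, and triples of primitive
curves are treated in \cite[Section 5]{VS}. Bounding distance by projecting meridians
to a subsurface is a standard device \cite{MM2, Li, MS, IJK}, and the projection is
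controlled here by Whitehead's wave argument.

\section{Dehn-derived splittings} \label{sect:dehn}

A curve $\lambda$ on the boundary of a genus $2$ handlebody $H$ is \emph{primitive} if
some properly embedded disk meets it exactly once. Then $H$ is a boundary sum of two
solid tori, with $\lambda$ a longitude of one of them. Pushed inside, $\lambda$ becomes
a core of that summand, so any Dehn surgery on it yields another handlebody with the
same boundary. Two primitive curves are \emph{separated} if they are longitudes of the
two summands of one such decomposition. We use the same words for annuli in $\bdd H$.

\begin{defin}[\cite{BS}]
Let $M_0 = H_a \cup_S H_b$ be a genus $2$ splitting, and let
$\lambda_1, \lambda_2 \subset S$ be disjoint non-parallel curves, each primitive in
both handlebodies. Let $M$ be obtained by Dehn surgery on $\lambda_1 \cup \lambda_2$.
Write $A_i$, $B_i$ for the result of doing the surgery on $\lambda_i$ inside $H_a$,
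$H_b$ respectively. The splittings $A_1 \cup_S B_2$ and $A_2 \cup_S B_1$ of $M$ form a
\emph{Dehn-derived pair}.
\end{defin}

(In \cite{BS} the requirement that the curves be non-parallel is implicit until the
classification is invoked.) There are two models for such a pair of curves on one
handlebody.
\begin{enumerate}
\item[A)] Let $\Pi$ be a pair of pants with boundary circles $\bdd_1, \bdd_2, \bdd_3$.
In $\Pi \times I$, push $\bdd_3 \times \{\frac12\}$ inside and do any Dehn surgery on
it. The curves are $\bdd_1 \times \{\frac12\}$ and $\bdd_2 \times \{\frac12\}$.
\item[B)] Let $F$ be a once-punctured torus. The handlebody is $F \times I$, with one
non-separating curve in $F \times \{0\}$ and one in $F \times \{1\}$.
\end{enumerate}
The product $\Pi \times I$ is the $\Z_3$-symmetric handlebody of \cite[Section 3]{BS}.
The surgery in A) changes only a collar of $\bdd_3 \times I$. So the handlebodies in
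A) are exactly those obtained by gluing a solid torus $U$ to $\Pi \times I$, with
$\bdd_3 \times I$ attached to an annulus that is essential in the torus $\bdd U$.

Any two models can be glued together so that their curves match, and the gluing along
the complementary $4$-punctured spheres is arbitrary. The resulting Dehn-derived pairs
are of class $M_H$ if both models are of type A), of class $M_{\times I}$ if both are
of type B), and of class $M_{hybrid}$ otherwise.

We also need the construction of \cite[Example 4.4, Variations 1 and 2]{RS}.

\begin{defin} \label{def:sigma}
Let $A_-$ and $B_-$ be genus $2$ handlebodies, each with two marked annuli on its
boundary whose complement is a $4$-punctured sphere. Glue the $4$-punctured spheres so
that the four annuli form one torus. Fill this with a solid torus $\sigma$ in which
the annuli are longitudinal, and let $M$ be obtained by Dehn surgery on the core of
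$\sigma$. To split $M$, adjoin $\sigma$ to one of $A_-, B_-$ whose marked annuli are
primitive and separated. Either leave the surgery curve in $\sigma$, or first push it
into the other handlebody across a primitive marked annulus. Two splittings obtained
in this way from the same data are \emph{$\sigma$-related}.
\end{defin}

\section{Filling the gap in \cite{RS}} \label{sect:gap}

The setting is that of \cite[Section 5]{BS}. The closed orientable manifold $M$ is
hyperbolike. All we use of this is that $M$ is irreducible, atoroidal and not Seifert
fibered, and that $\pi_1(M)$ is torsion-free and not cyclic. There are genus $2$
splittings $M = A \cup_P B = X \cup_Q Y$ whose surfaces coincide along a subsurface
$P_0 = Q_0$ and are transverse elsewhere. Outside this subsurface each surface cuts the
other into annuli. Those of $P$ form families $P_X \subset X$ and $P_Y \subset Y$. As
in the argument of \cite{BS}, they are essential, that is, incompressible and not
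$\bdd$-parallel.

\begin{prop} \label{prop:gap}
Suppose $P_X$ and $P_Y$ are both non-empty, and the ends of their annuli fall into at
most two parallel classes in $Q$. Then, up to isotopy, the two splittings are
\begin{enumerate}
\item[I)] $\sigma$-related, or
\item[II)] a Dehn-derived pair.
\end{enumerate}
\end{prop}

We use three standard facts (see \cite{Ja}). A compressible torus in an irreducible
manifold bounds a solid torus or lies in a ball. A two-sided incompressible surface in
a handlebody cuts it into handlebodies, and is $\bdd$-compressible unless it consists
of disks. A Seifert fibration of a solid torus has as its base a disk with at most one
cone point.

\begin{lemma} \label{lem:seifert}
Let $U \subset M$ be a connected Seifert fibered submanifold with non-empty boundary
and connected complement. If its regular fibers are non-trivial in $\pi_1(M)$, then $U$
is a solid torus.
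\end{lemma}

\begin{proof}
A boundary torus is compressible in $M$, and it lies in no ball because it contains a
fiber. So it bounds a solid torus. In particular it separates $M$, and so is all of
$\bdd U$. The fiber is not a meridian of the solid torus. If the solid torus were the
complement of $U$, the fibration would therefore extend over $M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
An essential annulus in $X$ can be $\bdd$-compressed to an essential disk disjoint from
it. So each of its ends lies on a solid torus cut from $X$ by that disk, and represents
$g^k$, where $k \neq 0$ and $g$ belongs to a basis of $\pi_1(X)$. The end is therefore
non-separating in $Q$. It is also non-trivial in $\pi_1(M)$: otherwise $g$ would be
trivial there, and $\pi_1(M)$ would be cyclic. The same holds for annuli in $Y$.

It follows that the ends cut $Q$ into annuli and exactly one other piece $R$.
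Necessarily $R \subset Q_0$, and $Q - R$ consists of one or two annuli. The closure of
$(P \cup Q) - R$ is a union of annuli glued along their boundary circles. Its regular
neighborhood $N$ is thus fibered by circles, all non-trivial in $\pi_1(M)$, in such a
way that $P \cap N$ and $Q \cap N$ are unions of fibers.

A torus of $\bdd N$ that misses $R$ lies in $X$ or $Y$, and lies in no ball. So it
bounds a solid torus disjoint from $P \cup Q$, over which the fibration extends. Add
all such solid tori to $N$, and call the result $V$. Every boundary torus of $V$ meets
$R$, and $R - V$ is connected, so each component of $V$ has connected complement. By
Lemma \ref{lem:seifert}, \emph{each component of $V$ is a solid torus, fibered over a
disk with at most one cone point.}

Outside $V$ the surfaces $P$ and $Q$ coincide. Inside $V$ they are the preimages of two
systems of arcs, $\bar P$ and $\bar Q$, which have the same endpoints and miss the cone
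points. Each system has one or two arcs. An annulus of $P_X \cup P_Y$ projects to a
subarc of $\bar P$ that meets $\bar Q$ only at its ends; call this an
\emph{excursion}. Since the annuli are not $\bdd$-parallel:
\begin{enumerate}
\item[(1)] \emph{An excursion with both ends on one arc of $\bar Q$ cuts off a
half-disk that contains a cone point.}
\end{enumerate}

The surface $R$ divides the exterior of $V$ into two pieces. Choose notation so that
these are $Z_a \subset A \cap X$ and $Z_b \subset B \cap Y$. They are cut from $X$ and
$Y$ by the incompressible annuli of $\bdd V - R$, so they are genus $2$ handlebodies.
\begin{enumerate}
\item[(2)] \emph{Suppose one of $A, B, X, Y$ contains just one exceptional fiber, cut
off by a single annulus of $\bdd V - R$. Then that annulus is primitive in $Z_a$ or
$Z_b$, whichever contains it.}
\end{enumerate}
Indeed, the annulus is $\bdd$-compressible. The disk cannot lie in the solid torus that
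is cut off, because the annulus winds around it at least twice. So the disk lies on the
other side, which is $Z_a$ or $Z_b$ with at most a collar added.

\medskip
\noindent{\bf Subcase A:} Some component of $V$ meets $Q$ in two annuli.

Then $V$ is connected, and $\bdd V - R$ consists of four annuli, alternately
$a_\pm \subset Z_a$ and $b_\pm \subset Z_b$. Each of $\bar P$, $\bar Q$ divides the base
disk into a middle region and two caps. The caps of $\bar Q$ lie on the same side of
$Q$, and that side contains an excursion. So by (1) there is a cone point.

Up to isotopy fixing the endpoints and the cone point, such a pair of arcs is determined
by two things: whether the middle region adjoins $a_\pm$ or $b_\pm$, and which of the
three regions contains the cone point. Put $A_- = Z_a$ and $B_- = Z_b$, and let $\sigma$
be $V$ with its exceptional fiber made regular by surgery. The first choice then says
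which handlebody receives $\sigma$, and the second says where the surgery curve lies.
An annulus across which that curve is pushed is primitive, by (2).

It remains to check that a handlebody receiving $\sigma$, say $Z_a$, has primitive and
separated annuli. The surface $a_+ \cup a_-$ has a $\bdd$-compressing disk $E$ in the
handlebody made of $Z_a$ and the middle solid torus. The boundary of $E$ crosses one
annulus once, say $a_+$, and misses the other. The two annuli are parallel on the
boundary of the middle solid torus, so $E$ must lie in $Z_a$. A neighborhood of
$E \cup a_+$ is then a solid torus summand of $Z_a$ in which $a_+$ is longitudinal. The
other summand $U$ contains $a_-$, which is not meridional in it. If $a_-$ wound around
$U$ more than once, then $V \cup U$ would fiber over a disk with two cone points,
contrary to Lemma \ref{lem:seifert}. So $a_-$ is longitudinal in $U$, and I) holds.

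\medskip
\noindent{\bf Subcase B:} Each component of $V$ meets $Q$ in one annulus.

Since $P_X$ and $P_Y$ are non-empty, (1) gives an exceptional fiber in $X$ and another
in $Y$. So $V$ has two components, $V_1$ and $V_2$, containing these fibers
respectively. In the base of $V_1$ there is at least one excursion, and all of them lie
on the $X$ side and enclose the cone point. Take an innermost one. The arc $\bar P$
misses the open subarc of $\bar Q$ beneath it, since otherwise $\bar P$ would contain a
smaller excursion or close up into a loop. So the cone point can be reached from the
$Y$ side without crossing $\bar P$, and the exceptional fiber of $V_1$ lies in $B$.
Likewise that of $V_2$ lies in $A$. Applying (2) to each of $X, Y, A, B$ shows that the
fibers of both $V_1$ and $V_2$ are primitive in both $Z_a$ and $Z_b$.

Make the two exceptional fibers regular by surgery, obtaining $M_0$. Then $Q$ splits
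$M_0$ into copies of $Z_a$ and $Z_b$, and fibers $\lambda_i \subset Q \cap V_i$ are
non-parallel and primitive on both sides. An arc in a disk with one marked point is
determined, up to isotopy fixing its ends, by the side on which the point lies. So $Q$
and $P$ are the two splittings of $M$ that are Dehn-derived from
$\lambda_1 \cup \lambda_2$, and II) holds.
\end{proof}

\begin{rem} \label{rem:reading}
In \cite[Example 4.4]{RS} the annuli are separated in both $A_-$ and $B_-$. When $P$
and $Q$ give $\sigma$ to different sides, the proof shows exactly this. When both give
it to $A_-$, we do not claim that the annuli of $B_-$ are separated. The argument of
\cite{BS}, which identifies this configuration with Variation 2, does not derive that
either. Nor does the construction require it, since the surgery curve can be pushed
across either of any two primitive annuli. So alternative I) of
\cite[Proposition 5.1]{BS} should be read as in Definition \ref{def:sigma}. No new move
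is involved. In this situation the surgery curve crosses the splitting surface at most
twice, and each crossing is the cabling of \cite[Example 4.1, Variation 1]{RS}.
\end{rem}

\section{A taxonomy of Dehn-derived splittings} \label{sect:tax}

\begin{prop}[Berge] \label{prop:tax}
Any two disjoint non-parallel primitive curves $\alpha, \beta$ on the boundary of a
genus $2$ handlebody $H$ form a pair of type A) or type B).
\end{prop}

Applying this in $H_a$ and in $H_b$ gives:

\begin{cor}
Every Dehn-derived pair is of class $M_H$, $M_{\times I}$ or $M_{hybrid}$.
\end{cor}

The only outside input is the following classical fact. Nielsen proved that a primitive
conjugacy class in a free group of rank two is determined by its abelianization, and
the word below is the one read off by a straight line on a punctured torus.

\begin{thm}[\cite{Ni, OZ}] \label{thm:nielsen}
Let $w$ be a cyclically reduced word that belongs to a basis of the free group on
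$x, y$. Then neither letter occurs in $w$ with both signs. Suppose $w$ is positive,
with $a$ letters $x$ and $b$ letters $y$, and put $p = a+b$. Then $\gcd(a,b) = 1$, and
$w$ is a cyclic permutation of the word whose $i$th letter, $i \in \Z/p$, is $x$
exactly when $ia \in \{0, \dots, a-1\}$ modulo $p$.
\end{thm}

\begin{lemma} \label{lem:common}
If a disk $E \subset H$ meets each of $\alpha, \beta$ exactly once, then the pair is of
type A).
\end{lemma}

\begin{proof}
A regular neighborhood of $\alpha \cup E \cup \beta$ in $H$ is a product
$\Pi \times I$. In it $\alpha$ and $\beta$ are the cores of $\bdd_1 \times I$ and
$\bdd_2 \times I$, the disk $E$ is vertical, and the frontier is $\bdd_3 \times I$. The
rest of $H$ is homeomorphic to $H$ cut along $E$, so it is a solid torus $U$. If
$\bdd_3 \times I$ were inessential in $\bdd U$, one of its boundary circles would bound
a disk in $\bdd U \cap \bdd H$. That disk and a copy of $\Pi$ would make $\alpha$
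parallel to $\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tax}]
Write $H$ as a boundary sum with $\beta$ a longitude of one summand, and let $D$ be a
meridian disk of the other. Attaching a $2$-handle along $\beta$ gives a solid torus $T$
with meridian disk $D$. The cocore $t$ of the handle is an unknotted arc in the ball
$T - D$. So $H$ is $T$ with $t$ drilled out, $\beta$ is a meridian of $t$, and $\alpha$
is a curve in $\bdd T - \bdd t$. Isotope $\alpha$ there to meet $\bdd D$ minimally, in
$p$ points.

If $p = 0$, cut $H$ along $D$. On the resulting solid torus $\alpha$ is essential and
misses the longitude $\beta$. So some meridian disk meets each curve once, and Lemma
\ref{lem:common} applies. Assume now that $p > 0$.

\medskip
\emph{Each arc of $\alpha$ spans the annulus $\bdd T - \bdd D$.} The two boundary
circles of the annulus carry equally many endpoints. So if one of them has a returning
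arc, both do. By minimality, the disk cut off by a returning arc contains an end of
$t$. Disks cut off at opposite circles are disjoint, so each contains exactly one end.
Read $\alpha$ as a word in $\beta$ and a generator $u$ dual to $D$. Every returning arc
contributes $\beta^{\pm 1}$ between $u$ and $u^{-1}$. The word is therefore cyclically
reduced and contains both $u$ and $u^{-1}$, contrary to Theorem \ref{thm:nielsen}.

\medskip
We can thus draw a meridian circle $m \subset \bdd T - \bdd D$ that passes through both
ends of $t$ and crosses each arc of $\alpha$ once. As $t$ is unknotted, $m$ bounds a
disk in $T - D$ containing $t$. The arc $t$ divides this disk into a complete set of
meridian disks $D_x, D_y$ for $H$, each meeting $\beta$ once. In the dual basis $\alpha$
is a positive word $w$, say with $a$ letters $x$ and $b$ letters $y$. If $a$ or $b$ is
$1$, Lemma \ref{lem:common} applies. Since $\gcd(a,b) = 1$, we may otherwise assume that
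$a, b \geq 2$.

Number the points of $\alpha \cap m$ by $\Z/p$, in order around $m$, so that those on
$D_x$ form the interval $J = \{0, \dots, a-1\}$. Following $\alpha$ from one crossing to
the next adds a fixed unit $q \in \Z/p$. So the $i$th letter of $w$ is $x$ exactly when
$iq \in J$.

\medskip
\emph{We claim that $q \equiv \pm a \pmod p$.} By Theorem \ref{thm:nielsen}, $q^{-1}J$
is a translate of $a^{-1}J$. Hence $J$ is a translate of $rJ$, where $r = qa^{-1}$. In
other words, $J$ is an arithmetic progression with difference $r$, and adding $r$ moves
at most one point out of $J$. But $J$ is an interval of length $a$ whose complement has
length $b$. If $r = \pm k$ with $1 \leq k \leq p/2$, then adding $r$ moves exactly
$\min(k, a, b)$ points out of $J$. So $k = 1$, as claimed.

\medskip
The two ends of $t$ lie in gaps of $m - \alpha$ that are $a$ steps apart. By the claim,
we can go from one end to the other by running alongside $\alpha$ for one lap of $T$.
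This gives an arc $s \subset \bdd T - \alpha$ that crosses $\bdd D$ once and meets $m$
only at its ends. Let $F \subset \bdd H$ be the punctured torus formed by a neighborhood
of $s$ and the tube around $t$. It contains $\beta$ and misses $\alpha$.

Each of $D$ and $D_x$ meets $F$ in a single arc. The first arc cuts $F$ into an annulus
with core $\beta$, and the second cuts that annulus into a disk. So cutting $H$ along
$D \cup D_x$ gives a ball that can be identified with $(\text{disk}) \times I$, with the
cut-open $F$ as its top and the four copies of $D, D_x$ as vertical rectangles.
Regluing gives $H \cong F \times I$, with $\beta$ on top and $\alpha$ on the bottom.
The pair is of type B).
\end{proof}

\section{Distance} \label{sect:dist}

The \emph{distance} of a splitting \cite{He} is the least $n$ for which there are
essential curves $c_0, \dots, c_n$ on the splitting surface, each disjoint from the
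next, with $c_0$ and $c_n$ meridians of the two handlebodies.

\begin{prop} \label{prop:dist}
Every Dehn-derived splitting has distance at most $3$. There are pairs of class
$M_{\times I}$ in which both splittings have distance exactly $3$.
\end{prop}

Let $H = F \times I$. Let $\lambda_1 \subset F \times \{1\}$ and
$\lambda_2 \subset F \times \{0\}$ be curves in the classes $(1,0)$ and $(2,5)$, and let
$R$ be the $4$-punctured sphere obtained by cutting $\bdd H$ along them. For $i = 1, 2$,
let $H_i$ be obtained by surgery on the pushed-in $\lambda_i$ with slope
$2\mu \pm \ell$, where $\mu$ is its meridian and $\ell$ is the framing given by
$\bdd H$. We take all curves to be geodesics in a hyperbolic metric on the surface, and
count equal curves or arcs as disjoint.

\begin{lemma} \label{lem:wave}
There is an essential arc $\omega_i \subset R$ such that every meridian of $H_i$ crosses
$\lambda_{3-i}$ and contains an essential arc of $R$ disjoint from $\omega_i$.
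\end{lemma}

\begin{proof}
The matrix $\left(\begin{smallmatrix} 2 & -1 \\ 5 & -2 \end{smallmatrix}\right)$
exchanges the two classes up to sign, so we may take $i = 1$. Let $D, E \subset H$ be
the vertical disks over arcs of slopes $(1,0)$ and $(0,1)$. In the dual basis $u, v$ the
curve $\lambda_2$ reads $u^2 v u^3 v$. The surgery leaves $D$ intact. It replaces $E$ by
a disk $E'$ whose boundary is obtained by smoothing two copies of $\bdd E$ with one copy
of $\lambda_1$. So with respect to $D, E'$ the curve $\lambda_2$ reads
$u^2 v^2 u^3 v^2$. Cut the surface along $\bdd D \cup \bdd E'$ to get a sphere with four
holes. The word shows that the arcs of $\lambda_2$ join these holes in a $4$-cycle, with
at least two arcs along each edge.

Let $m$ be a meridian of $H_1$. If $m$ crosses $\bdd D \cup \bdd E'$, then an outermost
arc in its disk gives a subarc of $m$ that runs from one hole back to itself and
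separates the other three. Those three holes are joined by a path of doubled edges, so
the subarc crosses $\lambda_2$ at least twice. If $m$ does not cross
$\bdd D \cup \bdd E'$, then it is one of these curves or it separates the holes, and
again it crosses $\lambda_2$ at least twice. In every case, some segment of $m$ between
consecutive crossings with $\lambda_1 \cup \lambda_2$ is an essential arc of $R$
disjoint from $\bdd D$. Take $\omega_1$ to be any arc of $\bdd D \cap R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dist}]
The upper bound is as in \cite{BS}. For any Dehn-derived pair, the primitive curve
$\lambda_1$ misses a meridian disk of $H_a$ that survives in $A_1$, and $\lambda_2$
misses one of $B_2$. These four curves form a path of length $3$. The same holds for
$A_2 \cup B_1$.

For the examples, consider the graph whose vertices are the essential arcs and
non-peripheral curves of $R$, with edges between disjoint ones. It is quasi-isometric
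to the Farey graph, and high powers of a pseudo-Anosov map move any vertex arbitrarily
far \cite{MM1, MM2}. So we can glue two copies $H_a, H_b$ of $H$, matching $\lambda_i$
to $\lambda_i$, in such a way that the arcs given by Lemma \ref{lem:wave} for $A_1$ and
$A_2$ are at distance at least $5$ from those for $B_1$ and $B_2$.

Suppose an essential curve $c$ is disjoint from a meridian $m$ of $A_1$ and a meridian
$m'$ of $B_2$. Since $m$ crosses $\lambda_2$ and $m'$ crosses $\lambda_1$, the curve $c$
is neither $\lambda_1$ nor $\lambda_2$. So $c \cap R$ contains a vertex of the graph.
This vertex and suitable arcs of $m$ and $m'$ join the arc for $A_1$ to the arc for
$B_2$ by a path of length at most $4$, a contradiction. Hence $A_1 \cup B_2$ has
distance $3$, and by the same argument so does $A_2 \cup B_1$.
\end{proof}

\end{document}
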